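\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Regularity of line configurations via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benedetti, Di Marca and Varbaro proved that the dual graph of an
arithmetically Gorenstein line arrangement with planar singularities is
$r$-regular and $r$-connected, where $r$ is the Castelnuovo--Mumford
regularity of the coordinate ring. We deduce both conclusions, over any
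field, from one interpolation identity and unique factorization in
$K[x,y]$. The proof uses no liaison, no cohomology, and no bound on the
regularity of subarrangements.
\end{abstract}

\section*{Introduction}
Geometers of the nineteenth century knew that every one of the 27 lines of
a smooth cubic surface is incident to ten others. Such uniform counts are
frequent: the number is five for Schl\"afli's double-six, and eighteen for
the 64 lines of Schur's quartic. In 2016 Benedetti, Di Marca and Varbaro
\cite{BDV} traced them to a common cause.

\begin{thmintro}[Theorem \ref{thm:main}]
If an arithmetically Gorenstein line arrangement $X\subseteq\PP^n$ has only
planar singularities, and $r=\reg X-1$, then its dual graph is $r$-regular
and $r$-connected.
\end{thmintro}

The proof in \cite{BDV} shows, by linkage and an exact sequence of Tor
modules, that no valency exceeds $r$. The opposite inequality and the
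connectivity are imported from \cite[Theorem 3.8]{BV}. That theorem rests
on the duality between the local cohomology modules of linked curves, and
on the Derksen--Sidman bound for the regularity of subspace arrangements
\cite{DS}. The later proofs of connectivity known to us keep this plan:
\cite{BBV} replaces the Derksen--Sidman bound by a consequence of an
inequality of Caviglia, while \cite{VY} generalizes the liaison step.

How much of this machinery is needed? The only input of the present proof is
the self-duality of a Gorenstein ring. It gives an analogue of Lagrange's
interpolation formula, with one fraction for each line and with denominators
of degree $r$. The zeros of the denominator of a line are its intersections
with the other lines, so the graph is $r$-regular. To see that it is
$r$-connected, we apply the formula to a single product of $r-2$ linear
forms.

Identities of this kind go back to Euler and Jacobi; see \cite{SS} for their
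treatment by traces. Ours has the shape of the localization formula for GKM
graphs of Guillemin and Zara \cite[Theorem 2.2]{GZ}, and the elements
$\theta^L$ and $\eta_i$ below correspond to Thom classes of vertices and
edges. In that setting, duality has been used to obtain connectivity by Luo
\cite{Luo}, who gets $(\lceil d/2\rceil+1)$-connectivity for certain
$d$-valent graphs, and by Goertsches, Konstantis and Zoller \cite{GKZ}, who
get $2$-connectivity for orientable GKM graphs. Our valency count is an
elementary form of adjunction on a Gorenstein curve, and our last step adapts
the familiar fact that a canonical differential has no residue at a
separating node, cf.~\cite{Ca,BE}. What we add is the choice of a product
of linear forms that reduces an arbitrary small vertex cut to this situation.

The first section contains the whole proof. The second, which is not needed
for the theorem, shows that the same method recovers the connectivity result
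of \cite{BV} for lines with arbitrary singularities.

\subsection*{Notation}
A \emph{line arrangement} $X\subseteq\PP^n$ is a reduced union of finitely
many lines, each defined over the ground field $K$. We write $R$ for its
homogeneous coordinate ring, and $r=\reg R=\reg X-1$. Throughout, $X$ is
\emph{arithmetically Gorenstein}, that is, $R$ is Gorenstein. The \emph{dual
graph} $G_X$ has the lines of $X$ as vertices, two of them being adjacent
when they meet. A graph is \emph{$r$-regular} if every vertex has $r$
neighbors. It is \emph{$r$-connected} if it has more than $r$ vertices and
is connected after the removal of any set of fewer than $r$ of them.

We say that $X$ has \emph{only planar singularities} if its completed local
rings are quotients of power series rings in two variables. The tangent
spaces then have dimension at most two, so the lines of $X$ through any
given point are coplanar. We use only this consequence. Like $G_X$, $r$ and
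the Gorenstein property, it is unaffected by field extension, so we assume
that $K$ is algebraically closed.

Fix general linear forms $x,y$, so that the subspace $x=y=0$ misses $X$ and
every line joining two singular points of $X$. Set $A=K[x,y]\subseteq R$.
Since $x,y$ are coordinates on each line $L$ of $X$, restriction to $L$ is a
homomorphism of $A$-algebras
\[R\longrightarrow A,\qquad f\longmapsto f_L .\]
An element of $R$ is determined by its restrictions. For $P\in X$, let
$\ell_P\in A$ be a nonzero linear form vanishing at $P$, and let $\ord_P$
denote the exponent of $\ell_P$ in an element of $A$. By the choice of $x,y$,
distinct singular points give non-proportional forms $\ell_P$.

\section{One identity gives regularity and connectivity}
The case of lines in a plane shows what to look for.

\begin{example}
Let $X\subseteq\PP^2$ have equation $(z-a_0)\cdots(z-a_r)=0$, where the
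$a_i\in A$ are distinct linear forms. Then $1,z,\dots,z^r$ is an $A$-basis
of $R$. By Lagrange interpolation, the coefficient of $z^r$ in $f\in R$ is
\[\sum_{i=0}^r\frac{f(x,y,a_i)}{\prod_{j\ne i}(a_i-a_j)}.\]
The $i$-th denominator has one factor for each line that meets the line
$z=a_i$.
\end{example}

In general, since $R$ is Gorenstein of regularity $r$, it is a finite free
$A$-module, and $R/(x,y)$ has a one-dimensional socle, which is its part of
degree $r$. Choose a homogeneous $A$-basis of $R$, and let $\tau(f)\in A$ be
the coefficient in $f$ of the basis element of degree $r$. Thus $\tau$ lowers
degrees by $r$. We use self-duality in the following standard form:
\begin{equation}\label{eq:dual}
\text{every $A$-linear map $R\to A$ is $f\mapsto\tau(gf)$ for a unique $g\in R$.}
\end{equation}
Indeed, $g\mapsto\tau(g\,\cdot)$ is a graded map $R(r)\to\Hom_A(R,A)$ between
free $A$-modules of the same rank. It is injective modulo $(x,y)$, because
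every nonzero ideal of $R/(x,y)$ contains the socle. So it is an isomorphism
by Nakayama's lemma.

\begin{lemma}\label{lem:interp}
For each line $L$ of $X$ there is a form $\theta^L\in R$ of degree $r$ that
vanishes on all the other lines and has a nonzero restriction $e_L\in A$ to
$L$, such that
\begin{equation}\label{eq:interp}
\tau(f)=\sum_L\frac{f_L}{e_L}\qquad\text{for all } f\in R.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dual} there is $\theta^L$ of degree $r$ with
$\tau(\theta^Lf)=f_L$ for all $f$. In particular $\tau(\theta^L)=1$. Given
another line $M$, take $g\in R$ vanishing on $L$ but not on $M$. Then
$\tau(\theta^Lgf)=g_Lf_L=0$ for all $f$, so $\theta^Lg=0$, and $\theta^L$
vanishes on $M$. As $\theta^L\neq0$, its restriction $e_L$ to $L$ is nonzero.

Put $e=\prod_Le_L$. Then $ef=\sum_L(e/e_L)f_L\,\theta^L$, since the two sides
agree on every line. Apply $\tau$ and divide by $e$.
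\end{proof}

\begin{lemma}\label{lem:order}
Let $P\in L$, and suppose that exactly $m\ge0$ other lines of $X$ pass
through $P$. Then $\ord_Pe_L\le m$, with equality if these lines and $L$ lie
in one plane.
\end{lemma}

\begin{proof}
For each line $M\ne L$ of $X$, choose a linear form that vanishes on $M$, but
not on $L$, and not at $P$ unless $P\in M$. The product $g$ of these forms
has $\ord_Pg_L=m$. By \eqref{eq:interp}, $g_L/e_L=\tau(g)$ is a polynomial,
so $\ord_Pe_L\le m$.

In the coplanar case, restrict a form representing $\theta^L$ to the plane.
There it is divisible by the product of the equations of the $m$ lines.
Restricting further to $L$, we see that $\ell_P^m$ divides $e_L$.
\end{proof}

\begin{theorem}[\cite{BDV}]\label{thm:main}
If an arithmetically Gorenstein line arrangement $X\subseteq\PP^n$ has only
planar singularities, and $r=\reg X-1$, then $G_X$ is $r$-regular and
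$r$-connected.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:order}, up to a nonzero scalar,
\begin{equation}\label{eq:factor}
e_L=\prod_{M\text{ adjacent to }L}\ell_{L\cap M}.
\end{equation}
Since $\deg e_L=r$, the graph is $r$-regular. In particular it has more than
$r$ vertices.

Suppose that it is not $r$-connected. Then the lines can be partitioned into
sets $U,T,V$, where $|T|<r$, the sets $U$ and $V$ are nonempty, and no line
of $U$ meets a line of $V$. Choose $T$ as small as possible. Set
\[e_U=\prod_{M\in U}e_M,\qquad \tau_U(f)=\sum_{M\in U}\frac{f_M}{e_M}\in e_U^{-1}A,\]
and likewise for $V$. No singular point lies both on a line of $U$ and on a
line of $V$. So $e_U$ and $e_V$ are coprime by \eqref{eq:factor}, and
\begin{equation}\label{eq:coprime}
e_U^{-1}A\cap e_V^{-1}A=A.
\end{equation}

First, $T\ne\emptyset$. (This is Hartshorne's connectedness theorem \cite{Ha},
but we can see it directly.) Otherwise $\tau_U=\tau-\tau_V$ takes values in
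$A$ by \eqref{eq:coprime}. It lowers degrees by $r$, so by \eqref{eq:dual} it
equals $c\tau$ for some $c\in K$. Evaluating at $\theta^M$ gives $c=1$ for
$M\in U$ and $c=0$ for $M\in V$, which is absurd.

Now pick $L\in T$, and let $M_1,\dots,M_r$ be its neighbors. We may assume
$M_1\in U$ and $M_2\in V$, since otherwise $L$ could be moved out of $T$. Put
$P_i=L\cap M_i$ and $\ell_i=\ell_{P_i}$.

The set $T\setminus\{L\}$ has at most $r-2$ lines, and those that meet $L$
occur among $M_3,\dots,M_r$. Hence we can substitute those that are skew to
$L$ for entries of this list that are not in $T$. We obtain a list
$N_3,\dots,N_r$ containing $T\setminus\{L\}$, in which each $N_i$ is either
$M_i$ or skew to $L$. In both cases the span of $N_i$ and $P_i$ does not
contain $L$. So there is a linear form $h_i$ that vanishes on $N_i$ and
restricts to $\ell_i$ on $L$. By \eqref{eq:factor}, a scalar multiple $f$ of
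$h_3\cdots h_r$ satisfies
\begin{equation}\label{eq:f}
\deg f=r-2,\qquad f_N=0\ \text{ for } N\in T\setminus\{L\},\qquad
\frac{f_L}{e_L}=\frac1{\ell_1\ell_2}.
\end{equation}
As $\deg f<r$, we have $\tau(f)=0$, and \eqref{eq:interp} reads
\begin{equation}\label{eq:three}
\tau_U(f)+\frac1{\ell_1\ell_2}+\tau_V(f)=0.
\end{equation}
Thus $\ell_1\tau_U(f)=-1/\ell_2-\ell_1\tau_V(f)$. The left side lies in
$e_U^{-1}A$. The right side lies in $e_V^{-1}A$, because $\ell_2$ divides
$e_{M_2}$. By \eqref{eq:coprime}, $\ell_1\tau_U(f)$ is a polynomial. But it is
homogeneous of degree $-1$, so $\tau_U(f)=0$. Symmetrically $\tau_V(f)=0$,
and this contradicts \eqref{eq:three}.
\end{proof}

\section{Connectivity without planarity}
When the singularities are not planar, $G_X$ can fail to be regular
\cite[Example 1]{BDV}. The connectivity argument survives, with a more
careful choice of $f$.

\begin{proposition}[{\cite[Theorem 3.8]{BV}, for lines}]
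For any arithmetically Gorenstein line arrangement $X$, the graph $G_X$ is
$r$-connected.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:order}, $e_L$ still divides the product in
\eqref{eq:factor}. So $G_X$ has more than $r$ vertices, and for $U,T,V$ as
above we still have \eqref{eq:coprime} and $T\neq\emptyset$. Choose $L\in T$
with neighbors $M_1\in U$ and $M_2\in V$, and define $P_i$ and $\ell_i$ as
before for $i=1,2$; note that $P_1\ne P_2$. It suffices to show that $\ell_i$
divides $e_{M_i}$ and to find a form $f$ satisfying \eqref{eq:f}.

The map $g\mapsto(g_L-g_{M_i})/\ell_i$ takes values in $A$. By
\eqref{eq:dual} it is represented by a form $\eta_i$, and
$\ell_i\eta_i=\theta^L-\theta^{M_i}$. Hence $\ell_i$ divides $e_{M_i}$ and
$e_L$, and $\eta_i$ vanishes on the lines of $T\setminus\{L\}$ and restricts
to $e_L/\ell_i$ on $L$. Put $q=e_L/(\ell_1\ell_2)\in A$.

For $P\in L$, let $T_P$ be the set of lines of $T\setminus\{L\}$ through $P$.
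Let $\mu_P$ be the least value of $\ord_Pg_L$ over the forms $g$ vanishing on
all lines of $T_P$. A product of linear forms shows that $\mu_P\le|T_P|$.
Taking $g=\eta_i$ if $P=P_i$, and $g=\theta^L$ otherwise, shows that
$\mu_P\le\ord_Pq$. Expand a minimizing $g$ in affine coordinates centered at
$P$. Each homogeneous component vanishes on the lines of $T_P$, since they
pass through the origin. So the component of degree $\mu_P$ is a form that
vanishes on these lines and restricts on $L$ to a nonzero scalar multiple of
$\ell_P^{\mu_P}$.

The product of these forms accounts for $\sum_P\mu_P$ of the linear factors of
$q$. The number of remaining factors is
$r-2-\sum_P\mu_P\ge|T|-1-\sum_P|T_P|$, and the right side counts the lines of
$T$ skew to $L$. As in the proof of Theorem \ref{thm:main}, we can therefore
lift the remaining factors to linear forms in such a way that each of these
skew lines is annihilated by one of them. Multiplying everything together and
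rescaling gives $f$.
\end{proof}

\end{document}
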